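\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\Lmix}{L^p_{\mathrm{rad}}L^2_{\mathrm{ang}}}

\title{The maximal Bochner--Riesz conjecture in mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Tao's maximal Bochner--Riesz conjecture for $1<p<2$ in the spaces $\Lmix(\RR^n)$, $n\ge 3$. In these spaces we find the critical order for every $p$ outside an interval of length $O(n^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

We study the pointwise convergence of Bochner--Riesz means below $L^2$. For $\delta\ge 0$ and $t>0$, put
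$$ \widehat{B^\delta_t f}(\xi)=\big(1-|\xi|^2/t^2\big)_+^\delta\,\hat f(\xi),\qquad B_*^\delta f=\sup_{t>0}|B_t^\delta f|, $$
where $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The space $\Lmix(\RR^n)$ has the norm
$$ \|f\|_{p,2}=\Big(\int_0^\infty\Big(\int_{S^{n-1}}|f(r\omega)|^2\,d\omega\Big)^{p/2}d\mu(r)\Big)^{1/p},\qquad d\mu=r^{n-1}dr. $$
Throughout, $n\ge3$ and
$$ \gamma=\frac1p-\frac12,\qquad s_n=\min\{2n-1,\ n+5\}. $$
Let $\delta_n(\gamma)$ be the continuous function on $[0,\frac12]$ which equals $0$ for $\gamma\le \frac1{2s_n}$, equals $n\gamma-\frac12$ for $\gamma\ge\frac1{2n-2}$, and is affine in between.

\begin{theorem}\label{mixed}
(Maximal estimate) If $1<p<2$ and $\delta>\delta_n(\gamma)$, then
\begin{equation}\label{eqmixed}
\|B_*^\delta f\|_{p,2}\le C\|f\|_{p,2}.
\end{equation}
Consequently $B_t^\delta f\to f$ almost everywhere as $t\to\infty$, for every $f\in\Lmix(\RR^n)$.
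\end{theorem}

The function $\delta_n$ is convex, vanishes at $\frac1{4n-2}$, and equals $\frac{n-1}2$ at $\frac12$. So the theorem contains the following statement.

\begin{cor}\label{taocor}
(Tao's conjecture in mixed norms) Inequality \eqref{eqmixed} holds whenever $1<p<2$ and
\begin{equation}\label{taorange}
\delta>\max\Big\{0,\ \frac{2n-1}{2p}-\frac n2\Big\}.
\end{equation}
\end{cor}

For $p\ge2$ the behaviour of $B_*^\delta$ on $L^p(\RR^n)$ is understood. Carbery \cite{Ca} found the sharp range in the plane, and Carbery--Rubio de Francia--Vega \cite{CRV} proved almost everywhere convergence above the critical order in all dimensions. The sharp maximal bounds follow from the local smoothing conjecture. That conjecture was proved in the plane by Guth--Wang--Zhang \cite{GWZ}, and recently in all dimensions by OpenAI (see the exposition \cite{W}).

These results do not settle the case $p<2$, because a maximal operator has no duality between $p$ and $p'$. Stein's classical bound \cite{S} requires $\delta>(n-1)\gamma$. Tao \cite{T1} found an obstruction which is absent for norm convergence, and conjectured that $B_*^\delta$ is bounded on $L^p$ in the range \eqref{taorange}. There are partial results in dimensions two and three by Tao \cite{T2}, Li--Wu \cite{LW1}, Gan--Wu \cite{GW} and Kim \cite{Ki}. In the plane the conjecture was proved for $p\ge5/3$ by Li--Wu \cite{LW2} and for $p\le4/3$ in \cite{X}. We know of no published sharp result for $n\ge3$.

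The spaces $\Lmix$ are a classical testing ground for such conjectures. C\'ordoba \cite{C2} and Mockenhaupt \cite{M} showed that the ball multiplier is bounded on them for $|\gamma|<\frac1{2n}$; see also \cite{CRS}. Kanjin \cite{Ka} and Prestini \cite{P} treated the maximal operator on radial functions. These arguments separate variables and estimate Bessel functions. That method does not give \eqref{eqmixed}: the supremum is inside the angular integral, and the best $t$ depends on the angle.

In the other direction we prove the following.

\begin{prop}\label{lower}
If $1<p<2$ and \eqref{eqmixed} holds, then $\delta\ge n\gamma-\frac12$ and $\delta\ge\frac14\big((2n+1)\gamma-1\big)$.
\end{prop}

Thus $\delta_n(\gamma)$ is the exact critical order unless $\frac1{2s_n}<\gamma<\frac1{2n-2}$, an interval of length $O(n^{-2})$. Every positive order works when $\gamma\le\frac1{2n+10}$, and this fails when $\gamma>\frac1{2n+1}$. In particular the maximal operator is unbounded in part of the range where the individual means are bounded. The sharp range $\gamma\ge\frac1{2n-2}$ follows from a simple $L^2$ argument. The substance of Theorem \ref{mixed} is the estimate at $\gamma=\frac1{2s_n}$.

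\subsection{Proof Strategy}

Let $\cM$ be the uncentered maximal operator on $((0,\infty),\mu)$, taken over all intervals. We deduce Theorem \ref{mixed} from a weighted estimate.

\begin{theorem}\label{weighted}
Let $s>1$ and $\delta>\delta_n(\frac1{2s})$. Let $V>0$ be a weight on $(0,\infty)$ with $\cM(V^s)\le AV^s$ almost everywhere. Then for Schwartz functions $f$,
$$ \int_{\RR^n}|B_*^\delta f(x)|^2\frac{dx}{V(|x|)}\le C_{n,s,\delta,A}\int_{\RR^n}|f(x)|^2\frac{dx}{V(|x|)}. $$
\end{theorem}

This in turn comes from an estimate at one scale. Let $b(z,\lambda)$ be smooth and supported in $\frac14\le|z|\le2$. For large $R$ set
$$ K_{R,\lambda}(z)=R^{-\frac{n+1}2}e^{i\lambda|z|}\,b(z/R,\lambda),\qquad M_Rg=\sup_{1\le\lambda\le2}|K_{R,\lambda}*g|. $$

\begin{theorem}\label{main}
Let $S\subset(0,\infty)$ be measurable and let $0<\eta\le1$. Put $X=\{y:|y|\in S\}$ and $E=\{x:\cM1_S(|x|)\le\eta\}$. If $g\in L^2$ vanishes outside $X$, then
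\begin{equation}\label{eqmain}
\int_E(M_Rg)^2\le C_\eps R^\eps\min\Big\{\eta^{\frac1{s_n}},\ (R\eta)^{\frac1{n-1}},\ R^{n-1}\eta\Big\}\|g\|_2^2.
\end{equation}
The constant depends only on $n$, $\eps$ and finitely many derivatives of $b$.
\end{theorem}

Here is the idea behind the first bound in \eqref{eqmain}. Each point $x$ chooses a frequency $\lambda(x)$, and this divides $E$ into nearly disjoint sets $E_\lambda$. The function $K_{R,\lambda}*g$ is a sum of wave packets on tubes of length $R$ and radius $R^{1/2}$. By refined decoupling \cite{GIOW}, a packet matters little unless $E_\lambda$ is dense in its tube. We use this in the form found by Carbery--Iliopoulou--Wang \cite{CIW}. Weighted estimates of this kind were applied to the maximal operator in \cite{GW,LW2,Ki}.

It remains to show that a function on $X$ cannot put much of its mass into dense packets. This is a Kakeya-type estimate, and it is the main new step. Since $X$ is invariant under rotations, two packets are orthogonal in $L^2(X)$ unless they have nearly the same angular momentum. The packets which interact with a given one therefore lie near a single $2$-plane, and those with a common frequency hardly overlap. An $L^2$ count in the style of C\'ordoba \cite{C1} then uses the disjointness of the sets $E_\lambda$. The count takes place in a plane, so its exponent does not deteriorate with $n$.

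Tubes tangent to the spheres in $X$ can meet $X$ in an unusually large set. For these we get a compensating gain: the distances from a fixed point to the places of tangency form a small set.

\subsection{Relationship with the $L^p$ conjecture}

We do not prove Tao's conjecture on $L^p(\RR^n)$ itself. For $p<2$ the space $\Lmix$ is a proper subspace of $L^p$, and our Kakeya-type estimate needs $X$ to be radial. We also do not find the exact order when $\frac1{2s_n}<\gamma<\frac1{2n-2}$.

By the Sobolev embedding on the sphere, Theorem \ref{mixed} applies to every $f\in L^p(\RR^n)$ with $(n-1)\gamma$ angular derivatives in $L^p$. For example, in Tao's range $2-\frac1n\le p<2$, a quarter of an angular derivative gives almost everywhere convergence at every positive order.

\vskip5pt
\noindent{\bf Notation.} We fix a small $\eps>0$ and write $A\lap B$ if $A\le C_\eps R^{C\eps}B$ with $C=C(n)$. A quantity is \emph{negligible} if it is $O_N(R^{-N})$ for every $N$.

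\section{Proof of the maximal estimates from Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{weighted}]
Write $\delta_0=\delta_n(\frac1{2s})$ and $w(x)=1/V(|x|)$. Taking geometric means shows that the minimum in \eqref{eqmain} is at most $R^{2\delta_0}\eta^{1/s}$.

Let $S_j=\{2^j\le V<2^{j+1}\}$, $X_j=\{|x|\in S_j\}$ and $g_j=g1_{X_j}$. Almost everywhere on $S_i$ we have $\cM1_{S_j}\le2^{-js}\cM(V^s)\lesssim2^{(i-j)s}$. Theorem \ref{main} with $\eta=\min(1,C2^{(i-j)s})$ gives
$$ \|M_Rg_j\|_{L^2(X_i,w)}\le k_{j-i}\|g_j\|_{L^2(w)}, $$
where $k_m^2\lap2^m$ for $m\le0$, and $k_m^2\lap\min(R^{2\delta_0},R^{n-1}2^{-m(s-1)})$ for $m>0$. Hence $\sum_mk_m\lap R^{\delta_0}$, and Young's inequality yields
\begin{equation}\label{onescale}
\|M_Rg\|_{L^2(w)}\lap R^{\delta_0}\|g\|_{L^2(w)}.
\end{equation}
The hypothesis on $V$ is invariant under dilations, so \eqref{onescale} also holds for every dilate of $M_R$.

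The average of a nonnegative radial function over a ball is at most a constant times its $\mu$-average over the corresponding interval of radii. Thus $V(|x|)$ is an $A_1$ weight on $\RR^n$, and $w\in A_2$. So the Hardy--Littlewood maximal operator is bounded on $L^2(w)$. Also $\sum_k\|P_kf\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$ by \cite{Ku}, where $P_k$ is a smooth Littlewood--Paley multiplier equal to $1$ for $2^{k-1}\le|\xi|\le2^{k+2}$.

By the asymptotics of Bessel functions, the kernel of $B_\lambda^\delta$ for $1\le\lambda\le2$ is a bounded function of bounded support plus
$$ \sum_{R\ \mathrm{dyadic,\ large}}R^{-\delta}\big(K_{R,\lambda}+\overline{K_{R,\lambda}}\big), $$
where the amplitudes $b=b_R$ have uniformly bounded derivatives. By non-stationary phase, $K_{R,\lambda}-P_0K_{R,\lambda}$ has negligible Schwartz seminorms. The dilates of these errors, and of the bounded part, are controlled by the Hardy--Littlewood operator.

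Now write $t=2^k\lambda$, bound the supremum in $k$ by the $\ell^2$ sum, and apply \eqref{onescale} at scale $2^{-k}$ to $P_kf$ and its conjugate. We get
$$ \|B_*^\delta f\|_{L^2(w)}\lesssim\Big(1+\sum_RR^{-\delta+\delta_0+C\eps}\Big)\|f\|_{L^2(w)}, $$
and the sum converges for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $q=\frac p{2-p}=\frac1{2\gamma}$, and choose $1<s<q$ with $\delta>\delta_n(\frac1{2s})$. For a Schwartz function $f\ne0$, let $F(r)$ and $G(r)$ be the $L^2(S^{n-1})$ norms of $f(r\,\cdot)$ and $B_*^\delta f(r\,\cdot)$. Following Rubio de Francia \cite{R}, put
$$ V^s=\sum_{k\ge0}(2A_0)^{-k}\cM^k\big(F^{(2-p)s}\big), $$
where $A_0$ is the norm of $\cM$ on $L^{q/s}(\mu)$. Then $V\ge F^{2-p}$, $\cM(V^s)\le2A_0V^s$, and $\int V^qd\mu\lesssim\int F^pd\mu$. By H\"older's inequality and Theorem \ref{weighted},
$$ \int G^pd\mu\le\Big(\int\frac{G^2}Vd\mu\Big)^{\frac p2}\Big(\int V^qd\mu\Big)^{1-\frac p2}\lesssim\int F^pd\mu. $$
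Schwartz functions are dense in $\Lmix\subset L^p$, and $f\mapsto B_t^\delta f(x)$ is continuous on $L^p$. So Fatou's lemma extends \eqref{eqmixed} to all $f$. Almost everywhere convergence follows from the convergence for Schwartz functions.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{secoutline}

In this section we reduce to a sum over tubes, state four lemmas, and combine them. Put $\rho=R^{1/2}$.

\subsection{Localization}
The kernel is supported where $R/4\le|z|\le2R$, so we may treat each cube of side $R$ separately. For the $O(1)$ cubes near the origin we also split $g$ into $O(\log R)$ dyadic annuli. Thus we may assume that $\|g\|_2\le1$ and that $g$ is supported in a cube of side $R$. We may also assume that, for some $a\ge1$, the set $S$ has diameter $O(R)$ and lies in $[a/2,2a]$ (in $(0,2]$ if $a=1$). Set
$$ \tau=\min(a/R,1). $$
We remove from $E$ the points where $M_Rg=0$, and assume that something remains. Then $E$ lies in a ball of radius $O(R)$ about the support of $g$. If $\tau$ is smaller than a suitable constant, then $|x|\sim R$ on $E$.

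The definition of $E$ gives
\begin{equation}\label{dens1}
|S|\lesssim\eta R\tau^{1-n}\quad(a>1),\qquad|X|\lesssim\eta R^n\quad(a=1).
\end{equation}
If $a\ge C_0R$ for a large constant $C_0$, it also gives
\begin{equation}\label{dens2}
|S\cap J|\lesssim\eta|J|\quad\text{for every interval $J$ which contains $|x|$ for some $x\in E$}.
\end{equation}

\subsection{Tubes}
Take a maximal $\rho^{-1}$-separated set of directions $\theta$, and a smooth partition of unity $\chi_\theta$ on the sphere adapted to it. The function $e^{-i\lambda\theta\cdot z}\chi_\theta(z/|z|)K_{R,\lambda}(z)$ is $R^{-(n+1)/2}$ times a bump adapted to a box of length $R$ and width $\rho$, and it is smooth in $\lambda$. For each $\theta$, localize $y$ smoothly to parallel boxes of length $R/100$ and width $\rho$. Expand the resulting bumps in Fourier series in $(x,y,\lambda)$, where $z=x-y$. The coefficients decay rapidly. It therefore suffices to bound
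\begin{equation}\label{model}
\Gamma=\int_E\sup_{1\le\lambda\le2}|W_\lambda(x)|^2dx,\qquad W_\lambda(x)=\sum_Tc_T(\lambda)e^{i\lambda\theta\cdot x}\psi_T(x),
\end{equation}
where
$$ c_T(\lambda)=\int g(y)e^{-i\lambda\theta\cdot y}\phi_T(y)\,dy. $$

Here $T$ is a tube of radius $\sim\rho$ and length $\sim R$ with direction $\theta=\theta(T)$. Tubes with the same direction have bounded overlap. The functions $\phi_T,\psi_T$ are $L^2$-normalized bumps adapted to $T$ and supported in $T$, and they do not depend on $\lambda$. Moreover
\begin{equation}\label{sep}
\theta\cdot(x-y)=|x-y|+O(1)\sim R\qquad(x\in\operatorname{supp}\psi_T,\ y\in\operatorname{supp}\phi_T).
\end{equation}
We discard the tubes which miss $E$ or the support of $g$. After splitting the sum into $O(1)$ parts, all directions lie in one small cap.

For fixed $x$ we have $W_\lambda(x)=\int e^{i\lambda r}d\nu_x(r)$ for all real $\lambda$, where $\nu_x$ is carried by the numbers $\theta\cdot(x-y)$ with $\psi_T(x)\phi_T(y)g(y)\ne0$. We say that the sum has \emph{window} $\Lambda$ if, for each $x\in E$, these numbers can be covered by intervals of length at least $1$ and total length at most $\Lambda$. By \eqref{sep}, they always lie in one interval of length $O(\tau R)$.

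\subsection{Three kinds of families}
Suppose that $a\ge C_2\rho$, with $C_2$ a large constant. The number $\theta\cdot y$ vanishes where the direction $\theta$ is tangent to the sphere through $y$. Put $t(T)=\sup_{y\in T}|\theta\cdot y|$ and $D_0=\max(R,a/\rho)$, and let $C_1$ be large compared with $C_0$. We split \eqref{model} into $O(\log R)$ \emph{families}, each with two parameters $D$ and $d$.

\begin{enumerate}
\item[(I)] The tubes with $t(T)>C_1D_0$ are sorted by the dyadic size $D$ of $t(T)$ and by the sign of $\theta\cdot y$ on $T$. We put $d=R$. Note that $\theta\cdot x$ has this same sign, and size $\sim D$, for every $x\in E$.
\item[(II)] If $a\ge\rho R$, the remaining tubes form one family, with $D=a/\rho$ and $d=R$.
\item[(III)] If $a<\rho R$, we put $D=R$, and cut each remaining $\phi_T$ with a smooth dyadic partition of unity in the variable $\theta\cdot y$. In the \emph{central} family $|\theta\cdot y|\lesssim d=(a\rho)^{1/2}$. In each other family $\theta\cdot y$ has a fixed sign and $|\theta\cdot y|\sim d\ge(a\rho)^{1/2}$. We again call the pieces $\phi_T$, and discard those which miss the support of $g$.
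\end{enumerate}

In cases (I) and (II), $a/R$ is large; in particular $a\ge C_0R$. In all cases $D\gtrsim D_0$ and $\rho\le d\lesssim\tau R$. The function $\phi_T$ is supported in a cylinder $Z_T$ of radius $\sim\rho$ and length $\sim d$ around the axis of $T$, on which $|\theta\cdot y|\lesssim D$. It has size $O(|T|^{-1/2})$, and it is smooth at scale $d$ along the axis and at scale $\rho$ across it.

\subsection{The lemmas}
The first lemma holds both for the whole sum and for each family. Below, $B_1$ ranges over unit balls.

\begin{lemma}\label{window}
If the sum has window $\Lambda$, then $\Gamma\lap\frac\Lambda R\sup_{B_1}|X\cap B_1|$.
\end{lemma}

The second says that a high density of $X$ in the tubes forces a small window.

\begin{lemma}\label{tangent}
Let $a\ge C_2\rho$ and $\eta\ge R^{-2n}$, and fix a family. Then $X$ splits into $O(\log R)$ radial sets $X'$, each with one of the following properties.
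\begin{enumerate}
\item $\sup_{B_1}|X'\cap B_1|\lesssim R^{-10n}$.
\item There are $\Lambda$ and $\kappa\ge R^{-20n}$ with $\Lambda\kappa\lesssim\eta\tau^{2-n}R$, such that the sum formed from $g1_{X'}$ has window $\Lambda$, and $\int_{X'}|\phi_T|^2\lesssim\kappa$ for all $T$.
\end{enumerate}
\end{lemma}

For the last two lemmas, let $a\ge C_2\rho$ and fix a family. Choose a measurable function $\lambda(x)\in[1,2]$ at which $|W_\lambda(x)|$ attains at least half its supremum. Let $T^*=R^\eps T$ and
$$ E_\lambda=\Big\{x\in E:|\lambda(x)-\lambda|\le\frac{R^\eps}{\tau R}\Big\},\qquad\beta(T,\lambda)=\frac{|E_\lambda\cap T^*|}{|T|}. $$
The mass of $g$ in dense packets is measured by
$$ Q=R\int\sum_T\beta(T,\lambda)|c_T(\lambda)|^2\,d\lambda. $$

\begin{lemma}\label{dec}
Up to a negligible error, $\Gamma\lap\tau\,Q^{\frac2{n+1}}$.
\end{lemma}

\begin{lemma}\label{kakeya}
(Kakeya-type estimate) Suppose that $\int_X|\phi_T|^2\lesssim\kappa$ for all $T$, where $\kappa\ge R^{-20n}$. Then $Q\lap(\kappa\tau^{-k})^{1/2}$ with $k=n$. If $\tau\ge R^{-1/6}$, this also holds with $k=6$.
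\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{window} with $\Lambda\sim\tau R$, together with \eqref{dens1}, gives
\begin{equation}\label{easy}
\Gamma\lap\tau\min\big(1,\eta R\tau^{1-n}\big).
\end{equation}
We have $\min(1,u)\le u^{1/m}$ for $m\ge1$, and $\tau\ge1/R$. So \eqref{easy} implies the second and third bounds in \eqref{eqmain}.

We turn to the first bound. It follows from the third if $\eta<R^{-2n}$. If $a<C_2\rho$, then $R\lesssim\tau^{-2}$, and \eqref{easy} gives $\Gamma\lap\eta^{1/(n+1)}$, which is enough. Otherwise we fix a family, and replace $X$ and $g$ by $X'$ and $g1_{X'}$, for one of the sets in Lemma \ref{tangent}. In case (1), Lemma \ref{window} gives $\Gamma\lap\eta$. In case (2), Lemmas \ref{window}, \ref{dec} and \ref{kakeya} give
$$ \Gamma\lap\tau,\qquad\Gamma\lap\Lambda/R,\qquad\Gamma\lap\tau(\kappa\tau^{-k})^{\frac1{n+1}}. $$
Multiply these with the exponents $k-3$, $1$ and $n+1$:
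$$ \Gamma^{n+k-1}\lap\tau^{n-2}\,\frac{\Lambda\kappa}R\lesssim\eta. $$
With $k=n$ we get $\Gamma\lap\eta^{1/(2n-1)}$. With $k=6$ we get $\Gamma\lap\eta^{1/(n+5)}$ when $\tau\ge R^{-1/6}$. When $\tau<R^{-1/6}$, the same bound follows from \eqref{easy}, because $R<\tau^{-6}$. There are $O(\log^2R)$ parts to add up, and the theorem follows.
\end{proof}

\section{The proofs of Lemmas \ref{window} and \ref{dec}}

We begin with three tools. The first is a Bessel inequality: for $f\in L^1\cap L^2$,
\begin{equation}\label{bessel}
R\int_{1/2}^3\sum_T\Big|\int f(y)e^{-i\lambda\theta\cdot y}\phi_T(y)dy\Big|^2d\lambda\lap\int_{|\xi|\le4}|\hat f|^2+O_N(R^{-N})\|f\|_1^2.
\end{equation}
Indeed, $\phi_T$ is smooth at scale $\rho$. So in the terms with direction $\theta$ we may replace $f$ by $f_\theta$, where $\hat f_\theta$ is the restriction of $\hat f$ to the $R^\eps/\rho$-neighborhood of the segment $[\frac12,3]\theta$. Plancherel in $\lambda$ and Cauchy--Schwarz on cross-sections bound the contribution of $T$ by $C\int_T|f_\theta|^2$. The neighborhoods have overlap $\lap1$, which proves \eqref{bessel}.

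The second tool is local constancy. Let $u(\lambda)=\int e^{i\lambda r}d\nu(r)$. If $\nu$ is carried by an interval of length $\ell$, then for $q=1,2$,
\begin{equation}\label{lc1}
|u(\lambda_0)|^q\lesssim\ell\int_{|\lambda-\lambda_0|\le R^\eps/\ell}|u|^q\,d\lambda+O_N(R^{-N})\|\nu\|^q.
\end{equation}
If $\nu$ is carried by intervals of length at least $1$ and total length $\Lambda\lesssim R$, then
\begin{equation}\label{lc2}
|u(\lambda_0)|^2\lap\Lambda\int_{|\lambda-\lambda_0|\le1/2}|u|^2\,d\lambda+O_N(R^{-N})\|\nu\|^2.
\end{equation}
For \eqref{lc1} use a reproducing kernel. For \eqref{lc2} apply Bernstein's inequality to $u(\lambda)\chi(R^\eps(\lambda-\lambda_0))$, where $\chi(0)=1$ and $\hat\chi\in C_c^\infty$.

The third tool is essentially the weighted estimate of \cite{CIW}. For $\frac12\le\lambda\le3$, any set $F\subset\RR^n$ and any numbers $c_T$,
\begin{equation}\label{ciw}
\int_F\Big|\sum_Tc_Te^{i\lambda\theta\cdot x}\psi_T\Big|^2\lap\sum_T\Big[\Big(\frac{|F\cap T^*|}{|T|}\Big)^{\frac2{n+1}}+O_N(R^{-N})\Big]|c_T|^2.
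\end{equation}
We recall how this follows from refined decoupling \cite[Theorem 4.2]{GIOW}, which rests on \cite{BD}.

That theorem concerns wave packets $f_T$ at scale $R$ for a sphere of radius $\sim1$, with tubes in a ball of radius $\sim R$. Let $q=\frac{2(n+1)}{n-1}$, and suppose that the norms $\|f_T\|_q$ are comparable. If $Y$ is a union of $\rho$-cubes, each meeting at most $M$ of the tubes, then
$$ \Big\|\sum_Tf_T\Big\|_{L^q(Y)}\lap M^{\frac12-\frac1q}\Big(\sum_T\|f_T\|_q^q\Big)^{1/q}. $$
The tubes here are enlarged by a power of $R$ much smaller than $R^\eps$. Our packets have rapidly decaying frequency tails. Cutting these off leaves $\lap1$ collections of packets, each attached to a single sphere, so the theorem applies.

To prove \eqref{ciw}, we may assume that there are $N_1$ tubes, all with $|c_T|\sim1$ and $|F\cap T^*|\le\beta|T|$. Let $Y$ be the union of the cubes meeting $\sim M$ of them. Double counting gives $M|F\cap Y|\lesssim N_1\beta|T|$. Since $1-\frac2q=\frac2{n+1}$, H\"older's inequality bounds the integral over $F\cap Y$ by
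$$ \lap\big(M|F\cap Y|\big)^{\frac2{n+1}}N_1^{2/q}|T|^{\frac2q-1}\lesssim\beta^{\frac2{n+1}}N_1. $$
Summing over dyadic $M$ proves \eqref{ciw}.

\begin{proof}[Proof of Lemma \ref{window}]
We may assume that $\Lambda\lesssim R$. Apply \eqref{lc2} at each $x\in E$, then \eqref{ciw} with $F=\RR^n$, and then \eqref{bessel}. This gives
$$ \Gamma\lap\frac\Lambda R\Big(\int_{|\xi|\le4}|\hat g|^2+O_N(R^{-N})\|g\|_1^2\Big). $$
Put $\sigma=\sup_{B_1}|X\cap B_1|$. Then $\|g\|_1^2\lesssim R^n\sigma$. For a Schwartz function $\chi$, Cauchy--Schwarz gives $|\chi*g|^2\lesssim\sigma\,|\chi|*|g|^2$. Hence $\int_{|\xi|\le4}|\hat g|^2\lesssim\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dec}]
Apply \eqref{lc1} with $\ell\sim\tau R$, and then \eqref{ciw}. Up to negligible errors,
$$ \Gamma\lesssim\tau R\int\!\!\int_{E_\lambda}|W_\lambda|^2dx\,d\lambda\lap\tau R\int\sum_T\beta(T,\lambda)^{\frac2{n+1}}|c_T(\lambda)|^2d\lambda. $$
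H\"older's inequality and \eqref{bessel} finish the proof.
\end{proof}

\section{A Kakeya-type estimate}

In this section we prove Lemma \ref{kakeya}. Write $P=(T,\lambda)$, and let $dP$ be counting measure times $R\,d\lambda$. We treat two cases together.

\begin{itemize}
\item \emph{General case.} There is no restriction on $\lambda$, and we put $h=1/\tau$.
\item \emph{Short case.} Here $R^{-1/6}\le\tau<1$, we restrict $\lambda$ to an interval of length $\tau^2$, and we put $h=1$.
\end{itemize}

We will show in both cases that
\begin{equation}\label{goal}
\int\beta(P)|c_T(\lambda)|^2dP\lap\big(\kappa\,\tau^{-2}h^{n-2}\big)^{1/2}.
\end{equation}
The general case is the lemma with $k=n$. Adding $O(\tau^{-2})$ short cases gives $k=6$.

Let $u_P=1_Xe^{i\lambda\theta\cdot y}\overline{\phi_T}$, so that $c_T(\lambda)=\langle g,u_P\rangle$. By Schur's test for the Gram kernel on $L^2(\beta\,dP)$, the left side of \eqref{goal} is at most
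\begin{equation}\label{schur}
\sup_P\int\beta(P')\,|G(P')|\,dP',\qquad G(P')=\langle u_P,u_{P'}\rangle.
\end{equation}
Fix $P=(T,\lambda)$, and write $P'=(T',\lambda')$. Inequality \eqref{bessel} applied to $u_P$ gives
\begin{equation}\label{row}
\int_{1/2\le\lambda'\le3}|G(P')|^2dP'\lap\kappa.
\end{equation}

At the cost of a factor $\log R$, we consider only tubes $T'$ whose direction satisfies $|\theta'-\theta|\sim\alpha$, for one dyadic $\alpha\ge1/\rho$. For the smallest $\alpha$ this means $|\theta'-\theta|\lesssim\alpha$. Put
$$ \ell=\min(\rho/\alpha,d),\qquad\text{so that}\qquad\rho\lesssim\ell\lesssim\tau R. $$
The product $\overline{\phi_T}\phi_{T'}$ is supported in a subcylinder $Z\subset Z_T$ of length $\sim\ell$. It is smooth at scale $\ell$ along $Z$ and at scale $\rho$ across it.

Choose coordinates in which $\theta=e_1$ and the axis of $T$ is $\{se_1+p_0e_2:s\in\RR\}$, with $p_0\ge0$. Write $v=(v_1,v_2,\tilde v)$ with $\tilde v\in\RR^{n-2}$, and $u\wedge v=u_1v_2-u_2v_1$. We may assume that the support of $\overline{\phi_T}\phi_{T'}$ contains a point $y_0\in X$. Then $|y_0|\sim a$ and $y_0=se_1+p_0e_2+O(\rho)$, where $s=\theta\cdot y_0$.

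Let $\omega$ be the unit vector along $se_1+p_0e_2$. We have
\begin{equation}\label{omega}
\omega\cdot y\sim|y|\sim a\qquad(y\in Z_T).
\end{equation}
For families (I), (II) and the central family, this holds because $Z_T$ is much shorter than $a$. For the other families, $y_1$ has the same sign and size as $s$.

\subsection{Conservation of angular momentum}

\begin{lemma}\label{momentum}
Let $\zeta=\lambda'\theta'-\lambda\theta$ and $\Delta=D/\rho+a/\ell$. In the short case assume that $|\lambda'-\lambda|\lap\tau^2$. Then $G(P')$ is negligible unless
\begin{equation}\label{compat}
|y_0\wedge\zeta|\lap\Delta\qquad\text{and}\qquad|\tilde\theta'|\lap h/\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a skew-symmetric matrix. Since $X$ is invariant under rotations, $\int_XAy\cdot\nabla F\,dy=0$ for every $F\in C_c^\infty$. So we may integrate by parts along the field $Ay\cdot\nabla$ in
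$$ G(P')=\int_Xe^{-i\zeta\cdot y}\,\overline{\phi_T}\,\phi_{T'}\,dy. $$
Rescale $Z$ to a unit cylinder. The coefficients of the field and the function $Ay\cdot\zeta$ are affine, so their derivatives are controlled by their suprema on $Z$. Suppose that the rescaled coefficients are $O(L)$, and that $|Ay\cdot\zeta|$ is comparable on $Z$ to a constant exceeding $R^\eps L$. Then each integration by parts gains $R^{-\eps}$, and $G(P')$ is negligible.

First take $Ay=(-y_2,y_1,0)$, so that $Ay\cdot\zeta=y\wedge\zeta$. The rescaled coefficients are $y_2/\ell$ and $y_1/\rho$, which are $O(\Delta)$. On $Z$ the function $y\wedge\zeta$ varies by $O(\ell\alpha+\rho)=O(\rho)$, and $\rho\lesssim\Delta$. This gives the first condition.

Next let $e$ be the unit vector along $(0,0,\tilde\zeta)$, and take $Ay=(y\cdot\omega)e-(y\cdot e)\omega$. The rescaled coefficients are $O(a/\rho)$, and $Ay\cdot\zeta=(y\cdot\omega)|\tilde\zeta|+O(\rho|\zeta|)$ on $Z$. By \eqref{omega}, $G(P')$ is negligible unless
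\begin{equation}\label{thick}
\lambda'|\tilde\theta'|=|\tilde\zeta|\lap\frac1\rho+\frac{\rho|\zeta|}a.
\end{equation}
Since $\rho/a\le1/(\rho\tau)$ and $|\zeta|\lesssim1$, this settles the general case.

In the short case it remains to show that $|\zeta|\lap\tau$. Here the family is of kind (III), $\Delta\sim\rho$, and $\rho/a\le\tau^2$. The first condition and \eqref{thick} show that the component of $\zeta$ orthogonal to $\omega$ is $\lap\rho/a\le\tau^2$. The lengths of $\lambda\theta$ and $\lambda'\theta'$ also differ by $\lap\tau^2$. Therefore
$$ \big|(\lambda'\theta'\cdot\omega)^2-(\lambda\theta\cdot\omega)^2\big|\lap\tau^2. $$
Now $\omega=y_0/|y_0|+O(\tau^2)$, and both tubes belong to the same family. So either $\theta\cdot y_0$ and $\theta'\cdot y_0$ have the same sign, or both are $O((a\rho)^{1/2})=O(\tau a)$. In either case $|\zeta\cdot\omega|\lap\tau$.
\end{proof}

Let $\TT(\lambda')$ be the set of tubes $T'$ at angle $\alpha$ which satisfy \eqref{compat}. If some $\TT(\lambda')$ is nonempty, then
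\begin{equation}\label{angle}
a\alpha\lap D.
\end{equation}
This is clear if $a\le R$ or $\alpha\sim1/\rho$. Otherwise $h=1$, so $\alpha\lap|\theta_2'|+1/\rho$. Both $s$ and $\theta'\cdot y_0=s\theta_1'+p_0\theta_2'+O(\rho)$ are $O(D)$, so $p_0|\theta_2'|\lesssim D$. Since $a\lesssim p_0+|s|$ and $a/\rho\lesssim D$, we obtain \eqref{angle}.

\subsection{Tubes with a common frequency}
By \eqref{compat}, the sets $E\cap T'^*$ with $T'\in\TT(\lambda')$ all lie in a box $U$ of length $O(R)$ on which $|x_2-p_0|\lap\alpha R$ and $|\tilde x|\lap h\rho$. This box does not depend on $\lambda'$, and
\begin{equation}\label{volU}
|U|\lap\alpha\rho\,h^{n-2}|T|.
\end{equation}

\begin{lemma}\label{overlap}
For every $\lambda'$ and every $F\subset E$,
$$ \sum_{T'\in\TT(\lambda')}\Big(\frac{|F\cap T'^*|}{|T|}\Big)^2\lap\frac{\rho\Delta}D\,\frac{|F\cap U|}{|T|}. $$
\end{lemma}

\begin{proof}
By Schur's test it is enough to prove that, for each $T'\in\TT(\lambda')$,
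\begin{equation}\label{pairs}
\sum_{T''\in\TT(\lambda')}|E\cap T'^*\cap T''^*|\lap\frac{\rho\Delta}D|T|.
\end{equation}
Note that $\rho\Delta/D\ge1$, and that the tubes with any one direction contribute $\lap|T|$.

Let $x\in E\cap T'^*$. Then $x=y_0+t\theta'+O(R^\eps\rho)$ for some $|t|\lesssim R$. Since $y_0\wedge\theta=-p_0+O(\rho)$, condition \eqref{compat} gives
$$ |x\wedge\theta'+p_0\lambda/\lambda'|\lap\Delta. $$
Let $v'$ be the unit vector along $(\theta_1',\theta_2',0)$. Replacing $\theta'$ by $v'$ introduces an error $\lap\Delta+ah^2/R$. We have $ah^2/R\lesssim\Delta$, because it is at most $\rho$ when $a\le R$ and $O(a/\ell)$ otherwise.

So if $x$ also lies in $T''^*$, with direction $\theta''$ and corresponding vector $v''$, then $|x\wedge(v'-v'')|\lap\Delta$. Let $v$ be the unit vector along $v'+v''$. It is orthogonal to $v'-v''$, and hence
\begin{equation}\label{key}
|v'-v''|\;|x\cdot v|\lap\Delta.
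\end{equation}

\emph{Family (I).} Here $h=1$. The numbers $x\cdot\theta'$ and $x\cdot\theta''$ have the same sign and size $\sim D$, so $|x\cdot v|\sim D$. By \eqref{key}, only $\lap\rho\Delta/D$ directions $\theta''$ occur.

\emph{Family (II).} Here \eqref{angle} says that $\alpha\lap1/\rho$, so only $\lap1$ directions occur.

\emph{Family (III), $\tau\sim1$.} Here $h\sim1$ and $D=R$. The directions with $|v'-v''|\lesssim1/\rho$ contribute $\lap|T|$. For dyadic $\sigma\ge1/\rho$ there are $\lap\sigma\rho$ directions with $|v'-v''|\sim\sigma$. For each of them, \eqref{key} confines $x$ to a slab of thickness $\lap\Delta/\sigma$ transverse to $T'$. Their total contribution is $\lap\sigma\rho\cdot\rho^{n-1}\Delta/\sigma\sim\rho\Delta|T|/R$. Now sum over $\sigma$.

\emph{Family (III), $\tau$ small.} Here $\Delta\sim\rho$, and $|x|\sim R$ while $|y_0|\sim\tau R$. So $|x\cdot v|\sim R$, and \eqref{key} gives $|v'-v''|\lap1/\rho$. Also $t=\pm|x|+O(R^\eps a)$, where the sign is determined by $x$ because all directions lie in a small cap. Since $\tilde x=t\tilde\theta'+O(R^\eps\rho)$, and likewise for $\theta''$, we get
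$$ |\tilde\theta'-\tilde\theta''|\lap\frac\rho R+\frac aR\cdot\frac h\rho\lesssim\frac1\rho. $$
Again only $\lap1$ directions occur. This proves \eqref{pairs} in all cases.
\end{proof}

\subsection{Summing over the frequencies}
We return to \eqref{schur}. On $Z$ the quantity $\theta'\cdot y$ varies by $O(\ell)$, so \eqref{lc1} applies to $G(T',\cdot)$ with $q=1$. Up to negligible errors, we may therefore replace $\beta(T',\lambda')$ in \eqref{schur} by
$$ \ell\int_{|\lambda''-\lambda'|\le R^\eps/\ell}\beta(T',\lambda'')\,d\lambda''\lap\frac\ell{\tau R}\,\frac{|F_{\lambda'}\cap T'^*|}{|T|}, $$
where $F_{\lambda'}=\{x\in E:|\lambda(x)-\lambda'|\le CR^\eps/\ell\}$. After this averaging $\lambda'$ still lies in $[\frac12,3]$. In the short case we still have $|\lambda'-\lambda|\lap\tau^2$, since $1/\ell\lesssim1/\rho\le\tau^2$.

By Lemma \ref{momentum}, Cauchy--Schwarz and \eqref{row}, the square of the integral in \eqref{schur} is
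$$ \lap\kappa\,R\Big(\frac\ell{\tau R}\Big)^2\int\sum_{T'\in\TT(\lambda')}\Big(\frac{|F_{\lambda'}\cap T'^*|}{|T|}\Big)^2d\lambda'. $$
Each $x$ has just one frequency $\lambda(x)$, so $\int|F_{\lambda'}\cap U|\,d\lambda'\lap|U|/\ell$. By Lemma \ref{overlap} and \eqref{volU}, the last display is
$$ \lap\kappa\,\frac{h^{n-2}}{\tau^2R}\,\ell\alpha\rho\Big(1+\frac{a\rho}{\ell D}\Big)=\kappa\,\frac{h^{n-2}}{\tau^2}\Big(\frac{\ell\alpha}\rho+\frac{a\alpha}D\Big). $$
The last factor is $\lap1$, by the definition of $\ell$ and \eqref{angle}. This proves \eqref{goal}, and with it Lemma \ref{kakeya}. \qed

\section{The proof of Lemma \ref{tangent}}

First consider a family of kind (I) or (II). On a tube $T$ we have $|\theta\cdot y|\lesssim D$ and $|y|\sim a$. So the radii $|y|$ fill an interval $J$ of length $O(DR/a+\rho)=O(DR/a)$. Since $T$ meets $E$, \eqref{dens2} gives $|S\cap J|\lesssim\eta DR/a$.

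In case (I), $|y|$ changes monotonically at rate $\sim D/a$ along the lines parallel to $\theta$. Hence
$$ |X\cap T|\lesssim\rho^{n-1}\frac aD|S\cap J|\lesssim\eta|T|. $$
In case (II), $|y|$ changes at rate $\sim1$ along a direction orthogonal to $\theta$, and $DR/a=\rho$. Hence $|X\cap T|\lesssim R\rho^{n-2}|S\cap J|\lesssim\eta|T|$. In both cases $\tau=1$, and (2) holds with $X'=X$, $\kappa=\eta$ and $\Lambda\sim R$.

Now consider a family of kind (III). Partition $(0,\infty)$ into intervals $I$ of length $d\tau R/a$. This length is $\gtrsim d^2/a\ge\rho$. It is also $\lesssim H$, where $H=(\tau R)^2/a$. The intervals with $|S\cap I|\le R^{-10n}$ produce a set with property (1). Sort the others by the dyadic size $m$ of $|S\cap I|$, and let $X'$ be the part of $X$ belonging to one value of $m$.

\emph{The density.} On $Z_T$ the quantity $|y|^2$ varies by $O(d^2+a\rho)=O(d^2)$. So the radii in $X'\cap Z_T$ lie in $O(1)$ intervals $I$, and they have measure $O(m)$.

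If the family is not central, then $|y|$ changes at rate $\sim d/a$ along the lines parallel to $\theta$. Thus $|X'\cap Z_T|\lesssim\rho^{n-1}am/d$. If it is central, then $|y|$ changes at rate $\sim1$ along a direction orthogonal to $\theta$. This gives $|X'\cap Z_T|\lesssim\rho^{n-2}dm$, which is the same bound because $d^2=a\rho$. So we may take
$$ \kappa=\frac{am}{dR}\ge R^{-20n}. $$

\emph{The window.} Fix $x\in E$. Call an interval $I$ \emph{active} if it contains $|y|$ for some $y\in X'$ with $\psi_T(x)\phi_T(y)\ne0$ for some $T$. There are $O(\eta\tau^{-n}H/m)$ active intervals. For $a\le C_0R$ this follows from \eqref{dens1}, since $H\sim\tau R$. For $a>C_0R$, the radii on a tube of kind (III) through $x$ are within $O(R^2/a+\rho)=O(H)$ of $|x|$, and the count follows from \eqref{dens2}.

We claim that the numbers $\theta\cdot(x-y)$ coming from one active interval lie in an interval of length $O(d)$. This is clear if $d\sim R$. If $d$ is much smaller than $R$, then $|\theta\cdot y|\lesssim d$ and \eqref{sep} show that $\theta\cdot x$ is positive and comparable to $R$. The projections of $x$ and $y$ to $\theta^\perp$ have length $O(a)$ and differ by $O(\rho)$. Therefore
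$$ (\theta\cdot x)^2=|x|^2-|y|^2+O(d^2). $$
As $|y|$ runs over $I$, the right side varies by $O(d\tau R+d^2)=O(dR)$. So $\theta\cdot x$ varies by $O(d)$, and the claim follows.

The sum therefore has window $\Lambda\sim d\,\eta\tau^{-n}H/m$, and
$$ \Lambda\kappa\sim\frac{\eta\tau^{-n}aH}R=\eta\tau^{2-n}R. $$
This completes the proof of Lemma \ref{tangent}. \qed

\section{The proof of Proposition \ref{lower}}

If $f$ is a Schwartz function with $\hat f=1$ on the unit ball, then $B_1^\delta f$ is the Bochner--Riesz kernel. It is radial, and it lies in $L^p$ only if $\delta>n\gamma-\frac12$.

For the second condition we replace the line segment in Tao's example \cite{T1} by a train track of the kind used by Katz--Tao \cite{KT}. The slats of the track occupy few radii. Let $c>0$ be a small constant, let $N$ be large, and put $R=N^4$. Let $\chi$ and $\chi_0$ be nonnegative bumps in the unit balls of $\RR^{n-1}$ and $\RR$. With $y'=(y_1,\dots,y_{n-1})$, set
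$$ f(y)=e^{iy_1}\chi\Big(\frac{y'}{cN}\Big)\sum_{cN\le j\le2cN}\chi_0\Big(\frac{y_n-2\pi Nj}c\Big). $$
Then $\|f\|_1\sim\|f\|_2^2\sim N^n$. On the $j$th slat, $|y|=2\pi Nj+O(1)$. So the radii in the support have $\mu$-measure $O(N^{2n-1})$, and H\"older's inequality gives
$$ \|f\|_{p,2}\lesssim N^{(2n-1)\gamma+n/2}. $$

Let $x=r\omega$, where $R\le r\le2R$, $\omega_1,\omega_n\ge\frac12$, and $|\omega_i|\le1/N$ for $1<i<n$. These directions have measure $\sim N^{2-n}$. Choose $t$ with $|t-1/\omega_1|\le2/N$ and $Nt\omega_n\in\mathbb Z$. On the support of $f$ we have $|x-y|=r-\omega\cdot y+O(c^2)$. Hence
$$ y_1+t|x-y|\in tr+2\pi\mathbb Z+O(c). $$

The kernel of $B_t^\delta$ is
$$ |z|^{-\frac{n+1}2-\delta}\big(A_te^{it|z|}+\overline{A_t}e^{-it|z|}+O(|z|^{-1})\big),\qquad|A_t|\sim1. $$
The first term contributes $\gtrsim R^{-\frac{n+1}2-\delta}\|f\|_1$ to $|B_t^\delta f(x)|$. In the second term the phase has $y_1$-derivative close to $2$, so integration by parts gains a factor $1/N$. The third term gains $1/R$. We conclude that
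$$ \frac{\|B_*^\delta f\|_{p,2}}{\|f\|_{p,2}}\gtrsim R^{\frac np-\frac{n+1}2-\delta}N^{1-(2n-1)\gamma}=R^{\frac{(2n+1)\gamma-1}4-\delta}. $$
Letting $N\to\infty$ proves the proposition. \qed

\end{document}
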